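\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\kin}{\mathfrak{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multi-magnon bound states on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finitely many reversed spins in the isotropic quantum Heisenberg
ferromagnet on $\Z^2$. By minimizing the energy at fixed magnon number $N$ and
fixed momentum, we obtain a bound state for every $N\ge2$ and every spin $S$ at
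all small nonzero momenta, and at every nonzero momentum for all but finitely
many pairs $(N,S)$. The attraction comes from an anisotropy that appears in a
frame rotating along the lattice, and we identify the leading exponent of the
binding energy.
\end{abstract}

\maketitle

\section{Introduction}
The isotropic Heisenberg ferromagnet of spin $S\in\{\frac12,1,\frac32,\dots\}$
on the square lattice has the Hamiltonian
\begin{equation}\label{eq:H}
H=\frac1S\sum_{\langle x,y\rangle}
\big(S^2-\boldsymbol S_x\cdot\boldsymbol S_y\big),
\end{equation}
where the sum runs over nearest neighbour bonds of $\Z^2$. It acts on the finite
excitations of the fully polarized state, and it commutes with translations and
with the magnon number $\sum_x(S-S^3_x)$. Let $H_N(K)$ be its part with $N$
magnons and total momentum $K\in[-\pi,\pi]^2$, and let
$E_N(K)=\inf\operatorname{spec}H_N(K)$, extended periodically in $K$. A single
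magnon has energy
\[
E_1(k)=\eps(k)=2(1-\cos k_1)+2(1-\cos k_2).
\]
For $N\ge2$ the essential spectrum begins at the least energy of two separated
clusters,
\begin{equation}\label{eq:Sigma}
\Sigma_N(K)=\min\{E_n(K')+E_m(K''):\ n,m\ge1,\ n+m=N,\ K'+K''\equiv K\},
\end{equation}
where $\equiv$ means equality modulo $2\pi\Z^2$. The strict inequality
$E_N(K)<\Sigma_N(K)$ therefore produces a bound state of all $N$ magnons. It
fails at $K=0$, where both sides vanish.

Bethe \cite{Bethe} found such states of every size in the spin $\frac12$ chain.
In two dimensions the two-magnon problem was solved in 1963
\cite{Hanus,Wortis}. A bound pair exists for each $K\ne0$, and it is extremely
shallow when $K$ is small; see \cite{GC,Mattis} for later accounts. Van
Himbergen and Tjon \cite{HT} found three-magnon bound states by computations
with the Faddeev equations. To our knowledge it has remained open whether
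Bethe's complexes of arbitrary size have a counterpart on $\Z^2$. The rigorous
results on droplets in \cite{FS} require an Ising anisotropy, and the lattice
binding theorems of \cite{KM,LL} concern attractive pair potentials. Related
results on attractive bosons in the continuum are in \cite{HS,Seiringer}. In
\eqref{eq:H}, by contrast, attraction and exclusion cancel exactly at zero
momentum, while at nonzero momentum the hopping amplitudes are complex and the
Perron--Frobenius theorem is not available. We prove the following.

\begin{theorem}
There is an absolute constant $c>0$ with the following property. Let $N\ge2$ and
$K\in[-\pi,\pi]^2\setminus\{0\}$. If
\[
N\le3\qquad\text{or}\qquad |K|^2\le c\,SN^2,
\]
then $E_N(K)<\Sigma_N(K)$, and $E_N(K)$ is an isolated eigenvalue of $H_N(K)$.
In particular, for all but finitely many pairs $(N,S)$ this holds at every
$K\ne0$. Moreover, for $N\ge3$ and $k=K/N$,
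\begin{equation}\label{eq:gap}
\Sigma_N(K)-E_N(K)\ge
\exp\Big(-(8\pi+o(1))\,\frac{S\sqrt{\cos k_1\cos k_2}}{\eps(k)}\Big)
\end{equation}
uniformly as $|K|^2/(SN^2)\to0$. The matching upper bound holds if
$|K|_\infty\le3$.
\end{theorem}

We work in a spin frame that is rotated by the angle $k\cdot x$ at the site $x$.
As is well known \cite{PC}, this trades isotropic exchange for an easy-axis
anisotropy and a Dzyaloshinskii--Moriya current. We write the current as a sum
of areas of closed polygons (Lemma \ref{lem:polygon}) and show that in a ground
state it is far smaller than the binding energy of a pair (Lemma
\ref{lem:current}). Without the current, the binding energy is convex in the
number of magnons up to a negligible error (Lemma \ref{lem:convex}), and this
rules out every splitting. Three magnons are treated by a sum rule that needs no
small parameter.

The constant $c$ is not computed here. For the finitely many pairs with $N\ge4$
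and $cSN^2<2\pi^2$, momenta with $|K|^2>cSN^2$ are not covered. We expect
binding there as well, but we do not prove it.

\section{Notation and preliminaries}
We write $A\lesssim B$ if $A\le CB$. The constants $c,C,\kappa>0$ are absolute
unless stated otherwise, and they may change from line to line.

\subsection*{Particle representation}
Put $\nu=2S$ and regard each spin as the symmetric part of $\nu$ spins
$\frac12$. These sit at the points of $\Lambda=\Z^2\times\Z_\nu$, whose two
coordinates we call position and colour. Any two points with adjacent positions
form a bond, and $\tau$ denotes the transposition of the ends of a bond. Then
$H=\nu^{-1}\sum_\tau(1-\tau)$, cf.\ \cite{Toth}.

Let $X_n$ be the set of $n$-tuples $z=(z_1,\dots,z_n)$ of distinct points of
$\Lambda$, with positions $x_1,\dots,x_n$. A transposition that changes $z$ is
either a \emph{jump} of one particle or an \emph{exchange} of two. All wave
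functions below depend on the positions only. For translation invariant $F$ we
write
\[
\int F=\nu^{-n}\sum_{z\in X_n/\Z^2}F(z),\qquad \|u\|^2=\int|u|^2 .
\]
Thus $H_n(K)$ is the operator $\nu^{-1}\sum_\tau(1-\tau)$ on symmetric functions
with $\psi(x_1+y,\dots,x_n+y)=e^{\ii K\cdot y}\psi(x_1,\dots,x_n)$.

Let $A$ be a bounded self-adjoint operator whose off-diagonal entries connect
$z$ to $\tau z$ and have modulus at most $1/\nu$. For bounded real $\chi$ we
have the localization formula
\begin{equation}\label{eq:IMS}
\big|\langle\chi u,A\chi u\rangle-\Re\langle\chi^2u,Au\rangle\big|
\le\int\Gamma(\chi)|u|^2,\qquad
\Gamma(\chi)=\frac1{2\nu}\sum_\tau(\chi\circ\tau-\chi)^2 .
\end{equation}
It gives the usual HVZ theorem \cite{CFKS} in our setting.

\begin{lemma}\label{lem:HVZ}
The bottom of the essential spectrum of $H_N(K)$ is $\Sigma_N(K)$.
\end{lemma}

\begin{proof}
Take trial functions $\psi',\psi''$ for $H_n(K'),H_m(K'')$ with finite support
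modulo translations. Let $X',X''$ be the two centres of mass, and let $\chi$ be
a smooth bump on a small ball away from the origin. After normalization, the
symmetrization of $\psi'\psi''\chi((X'-X'')/L)$ tends weakly to zero as
$L\to\infty$, and its energy tends to the sum of the two energies.

Conversely, take a translation invariant partition of unity
$\chi_0^2+\sum_I\chi_I^2=1$, indexed by the proper nonempty subsets $I$ of
$\{1,\dots,N\}$, with gradients $O_N(1/L)$. We can arrange that $\chi_0$ has
finite support modulo translations, and that the groups $I$ and $I^c$ are at
distance at least $L$ on the support of $\chi_I$. There the two groups do not
interact. By \eqref{eq:IMS}, $H_N(K)\ge\Sigma_N(K)-O_N(L^{-2})$ up to an
operator of finite rank.
\end{proof}

\subsection*{The rotating frame}
From now on $u$ is translation invariant, but not necessarily symmetric. For
$j=1,2$ set
\[
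D_j(u)=\frac1{2\nu}\int\sum_{\tau\parallel e_j}|u\circ\tau-u|^2,\qquad
J_j(u)=\frac2\nu\int\sum_{z'}\Im\big(\overline{u(z)}\,u(z')\big),
\]
where $z'$ runs over the results of a jump in the direction $+e_j$. Put
$D=D_1+D_2$, and let $C_j$ be the number of pairs $(i,l)$ with $x_l=x_i+e_j$. We
define
\[
D^k=\sum_j\cos k_j\,D_j,\qquad T=D^k+\sum_j\sin k_j\,J_j,\qquad
V=\frac1S\sum_j(1-\cos k_j)\,C_j,
\]
and use the same letter for a form and its operator. Each configuration admits
$\nu n-C_j$ jumps in each of the directions $\pm e_j$. Hence, for symmetric $u$
and $\psi=e^{\ii k\cdot\sum x_i}u$,
\begin{equation}\label{eq:frame}
\langle\psi,H_n(nk)\psi\rangle=n\eps(k)\|u\|^2+T(u)-\int V|u|^2 .
\end{equation}
In particular $E_n$ is continuous. We set
\[
\beta_n(k)=n\eps(k)-E_n(nk),\qquad \EE(u)=D^k(u)-\int V|u|^2 .
\]
Then $\beta_1=0$, and $\beta_n\ge0$ by Lemma \ref{lem:HVZ}. Since $J_j$ vanishes
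on real functions,
\begin{equation}\label{eq:real}
\EE(f)\ge-\beta_n(k)\|f\|^2\qquad\text{for real symmetric }f.
\end{equation}
The function $V$ is a sum of pair potentials of total mass $\gamma$, with an
associated length $\ell$:
\[
\gamma=\frac{\eps(k)}S,\qquad
\ell=\exp\Big(\frac{4\pi\sqrt{\cos k_1\cos k_2}}{\gamma}\Big).
\]
The right-hand side of \eqref{eq:gap} is $\ell^{-2+o(1)}$.

\subsection*{Marginals}
For $I\subset\{1,\dots,n\}$ let $D_I$ be the part of $D$ that comes from
transpositions moving a particle of $I$. Thus $D_I\le\sum_{i\in I}D_{\{i\}}$ and
$\sum_iD_{\{i\}}\le2D$. Let $\rho_I$ be the marginal of $|u|^2$ on
$(\Z^2)^I/\Z^2$. We need a version of the Hoffmann-Ostenhof inequality
\cite{HO}.

\begin{lemma}\label{lem:marginal}
For $2\le|I|\le4$ there is a function $h_I\ge0$ on $(\Z^2)^I/\Z^2$ such that
$\|h_I\|\lesssim\|u\|$, $\|\nabla h_I\|^2\lesssim D_I(u)$ and $h_I^2\ge\rho_I$,
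with equality in the last relation where the positions are distinct.
\end{lemma}

\begin{proof}
For $x\in(\Z^2)^I$ let $w(x)$ be the fraction of colourings that make the points
distinct. Either $w(x)=0$ or $w(x)\gtrsim1$. Put $h_I=(\rho_I/w)^{1/2}$ where
$w>0$. Suppose that $x,x'\in\{w>0\}$ differ by one step of one particle.
Consider the pairs $(z,\tau)$ such that $z$ lies over $x$ and $\tau z$ lies over
$x'$. The sums of $\nu^{-n-1}|u(z)|^2$ and of $\nu^{-n-1}|u(\tau z)|^2$ over
these pairs are $b\,h_I(x)^2$ and $b\,h_I(x')^2$, with the same factor
$b\gtrsim1$. By the triangle inequality,
\[
b\,|h_I(x)-h_I(x')|^2\le\nu^{-n-1}\sum|u(\tau z)-u(z)|^2 .
\]
At the remaining points define $h_I$ by its value at a nearest point of
$\{w>0\}$. Two points of $\{w>0\}$ at bounded distance are joined in that set by
a path of bounded length, because at most four particles are involved and they
can pass each other in the plane. The bounds follow.
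\end{proof}

Fourier transformation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sup}
\sup|h|^2\lesssim\log L\,\big(\|\nabla h\|^2+L^{-2}\|h\|^2\big)
\qquad\text{on }\Z^2,\quad L\ge2 .
\end{equation}
On $\Z$ one has $\sup|h|^2\le\|h\|\|\nabla h\|$. Kato's inequality
$|y|^{-1}\lesssim\sqrt{-\Delta}$ on $\R^2$ \cite{Herbst} implies
$|y|^{-1}|y'|^{-1}\lesssim-\Delta$ on $\R^2\times\R^2$, which passes to the
lattice by multilinear interpolation of $h$.

For a pair $P=\{i,l\}$ with $i<l$ put $y_P=x_i-x_l$ and $r_P=1+|y_P|$. Given
$j$, call a set of particles \emph{aligned} if their positions differ by
multiples of $e_j$. For pairs $P\ne Q$, triples $I$ and $R\ge1$, Lemma
\ref{lem:marginal} now yields
\begin{align}
\int\frac{|u|^2}{r_Pr_Q}&\lesssim D_{P\cup Q}(u),\label{eq:Hardy}\\
\int_{\{r_P\le R\}}|u|^2&\lesssim
R^2\log L\,\big(D(u)+L^{-2}\|u\|^2\big),\label{eq:contact}\\
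\int_{\{P\text{ aligned}\}}|u|^2&\lesssim\|u\|\,D(u)^{1/2},\label{eq:row2}\\
\int_{\{I\text{ aligned}\}}|u|^2&\lesssim
\log L\,\big(D_I(u)+L^{-2}\|u\|^2\big).\label{eq:row3}
\end{align}

\section{Closed polygons and coercivity}
Fix $j$ and $s\in\Z_\nu$, and put $g=(e_j,s)\in\Lambda$. We call the cosets of
$\Z g$ \emph{lines}. The occupied lines of $z\in X_n$ partition
$\{1,\dots,n\}$. A \emph{rule} assigns to each partition an ordering of its
blocks. Given a rule, advance the particles of $z$ by $g$ one at a time, taking
the lines in the prescribed order and each line from front to back. This gives a
path of jumps $z=z^0,z^1,\dots,z^n$. Write
\[
u_t=u(z^t),\qquad d_t=u_t-u_{t-1}.
\]
Since $u_n=u_0$, the values $u_t$ form a closed polygon in $\mathbb C$.

\begin{lemma}\label{lem:polygon}
For every rule, the maps $z\mapsto z^t$ are injective, and each jump by $g$
occurs in exactly one path. Consequently the jumps contribute
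$\nu^{-1}\sum_s\int\sum_t|d_t|^2$ to $D_j(u)$, and
\begin{equation}\label{eq:area}
J_j(u)=\frac2\nu\sum_s\int\sum_{t<t'}\Im\big(\overline{d_t}\,d_{t'}\big).
\end{equation}
\end{lemma}

\begin{proof}
A jump by $g$ does not change the order of the particles. So $z$ is recovered
from $z^t$ by moving the first $t$ particles back. Given a jump, let $t$ be the
rank of the jumping particle, and move the first $t-1$ particles back. No
collision occurs, because the point in front of the jumping particle is vacant.
This gives the unique starting point. Finally,
$\sum_t\Im(\overline{u_{t-1}}u_t)=\sum_{t<t'}\Im(\overline{d_t}d_{t'})$ because
$\sum_td_t=0$.
\end{proof}

Expand $u_t=\sum_{l\in\Z_n}b_le^{2\pi\ii lt/n}$. The contribution of one path to
the left-hand side of \eqref{eq:frame} is
\begin{equation}\label{eq:ring}
\sum_t|e^{\ii k_j}u_t-u_{t-1}|^2
=4n\sum_l\sin^2\Big(\frac{\pi l}n+\frac{k_j}2\Big)|b_l|^2,
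\end{equation}
and its contribution to $T(u)$ is
\begin{equation}\label{eq:t}
\kin=4n\sum_l\sin\Big(\frac{\pi l}n\Big)\sin\Big(\frac{\pi l}n+k_j\Big)|b_l|^2 .
\end{equation}

\begin{corollary}\label{cor:scale}
Let $n|k|_\infty\le\pi$. Then $T\ge0$. If $p_j=\lambda_jk_j$ with
$0\le\lambda\le\lambda_j\le1$, then $E_n(np)\le(3-2\lambda)^2E_n(nk)$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:t}. Each sine in \eqref{eq:ring} has
modulus at least $|k_j|/\pi$, and it changes by at most $(1-\lambda)|k_j|/2$
when $k_j$ is replaced by $p_j$.
\end{proof}

Fix $a=1/100$, and call $(n,k)$ \emph{admissible} if
$|k|_\infty\le\pi/(n+a)$. From here through Lemma \ref{lem:convex} we assume
that $n\ge2$, that $(n,k)$ is admissible, and that $\gamma>0$ is sufficiently
small. The symbol $o(1)$ refers to $\gamma\to0$, uniformly in $n,k,S$. Note that
\[
\cos k_j\gtrsim1,\qquad n\lesssim\gamma^{-1/2},\qquad \gamma^{-1}=\ell^{o(1)} .
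\]

Suppose $k_j\ge0$; the other case is symmetric. For $1\le l<n$, concavity gives
\[
\frac{\sin(\pi l/n-k_j)}{\sin(\pi l/n)}\ge1-\frac{nk_j}{\pi l}.
\]
This is at least $\frac12$ if $l\ge2$, and at least $a/(n+a)$ if $l=1$. Thus
only one mode in \eqref{eq:t} is soft. We can write
$u_t=v_t+b\,e^{\mp2\pi\ii t/n}$ with
\begin{equation}\label{eq:soft}
\sum_t|v_t-v_{t-1}|^2+\frac{|b|^2}{n^2}\lesssim\kin,\qquad
|b|^2\le\frac1n\sum_t|u_t|^2 .
\end{equation}
In particular $|d_t|^2\lesssim\kin$ for each $t$. Every particle jumps once in a
path, and exchanges enter $T$ with weight $\cos k_j$. Therefore
\begin{equation}\label{eq:DT}
D\lesssim nT,\qquad D_I\lesssim T\quad\text{for }|I|\le4 .
\end{equation}
The factor $n$ is too large for a direct estimate of $V$. The next proof uses
that the soft mode hardly affects the relative motion of two particles.

\begin{lemma}\label{lem:rough}
For fixed $\lambda,M>0$ and small $\gamma$, we have $T\ge\lambda V-\gamma^M$.
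\end{lemma}

\begin{proof}
Put $L=\gamma^{-M}$ and $U=\log L\,(T(u)+L^{-2}\|u\|^2)$. Let $\nabla'$ be the
gradient on $\Z^2$ without the edges that lie on the coordinate axes. We claim
that
\begin{equation}\label{eq:claim}
\sum_P\|\nabla'h_P\|^2\lesssim n^{8/5}U .
\end{equation}
Each omitted edge that does not meet the origin can be bypassed in three steps,
and the four neighbours of the origin are connected by retained edges. After
redefining $h_P(0)=h_P(e_1)$, we thus obtain from \eqref{eq:sup} and
\eqref{eq:claim}
\[
\int V|u|^2\lesssim\gamma\log L\,\big(n^{8/5}U+n^2L^{-2}\|u\|^2\big).
\]
Since $\gamma n^2\lesssim1$ and $\gamma n^{8/5}\lesssim\gamma^{1/5}$, this
proves the lemma.

To prove \eqref{eq:claim}, fix $j$ and $s$; all bounds are averaged over $s$ at
the end. Call a line \emph{light} if it carries at most $m=2n^{1/5}$ particles.
Let $P=\{i,l\}$ and $y\notin\Z e_j$. Split $\{y_P=y\}$ into the set $\YY^0_y$,
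on which the lines $A$ of $i$ and $B$ of $l$ are both light, and the remainder
$\YY^1_y$. Let $h^0(y),h^1(y)$ be the norms of $u$ on these sets. Since
$h_P^2=(h^0)^2+(h^1)^2$, it suffices to estimate the increments of $h^0$ and
$h^1$ in the direction $e_j$.

\emph{Light lines.} Let $\theta_A$ advance all $|A|$ particles of $A$ by $g$,
and put
\[
\xi_{AB}=u\circ\theta_A-\frac{|B|\,u+|A|\,u\circ\theta_A\theta_B}{|A|+|B|}.
\]
The map $\theta_A$ sends $\YY^0_y$ bijectively onto $\YY^0_{y+e_j}$. The map
$\theta_A\theta_B$ permutes $\YY^0_y$ and preserves $|A|$ and $|B|$. By
convexity, $h^0(y+e_j)\le h^0(y)+\|\xi_{AB}\|_{\YY^0_y}$. Interchanging $A$ and
$B$ gives $h^0(y)\le h^0(y+e_j)+\|\xi_{BA}\|_{\YY^0_{y+e_j}}$. So the
contribution to \eqref{eq:claim} is at most $Cm^2\int\sum|\xi_{AB}|^2$, where
the sum runs over ordered pairs of occupied light lines.

Choose the rule uniformly at random. Then $B$ immediately follows $A$ with
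probability at least $1/n$. In that case the path passes through $z'$,
$\theta_Az'$ and $\theta_A\theta_Bz'$, where $z\mapsto z'$ permutes the
configurations with the given partition. The number $\xi_{AB}(z')$ is an error of
linear interpolation of $u_t$ over at most $2m$ steps. Hence
\[
|\xi_{AB}(z')|^2\lesssim m\sum|v_t-v_{t-1}|^2+m^4n^{-4}|b|^2,
\]
with the sum taken over those steps. By \eqref{eq:soft}, the total over
consecutive light lines is $\lesssim m\kin$. The light contribution is therefore
$\lesssim nm^3T(u)\lesssim n^{8/5}U$.

\emph{Other lines.} The transposition of $z_i$ and $z_i+g$ maps $\YY^1_y$
bijectively onto $\YY^1_{y+e_j}$. So the increment of $h^1$ is at most the norm
on $\YY^1_y$ of the corresponding increment of $u$. After summation over $P$ and
$y$, exchanges contribute $\lesssim nT(u)$. A jump is a step of exactly one
path, and $|d_t|^2\lesssim|v_t-v_{t-1}|^2+n^{-2}|b|^2$. The occupation of the
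lines is constant along the path. By \eqref{eq:soft}, jumps contribute at most
\[
CnT(u)+\frac Cn\sum_i\int_{\{\text{the line of $i$ is not light}\}}|u|^2 .
\]
If the line of $i$ is not light, then $i$ belongs to at least $cm^2$ aligned
triples. By \eqref{eq:row3} and \eqref{eq:DT}, each of the last integrals is
$\lesssim n^2m^{-2}U$. This proves \eqref{eq:claim}.
\end{proof}

\section{Logarithmic scale and size of the current}
Let $\Delta_k$ be the lattice Laplacian with weight $c_e=\cos k_j$ on the steps
$e=\pm e_j$, and write $\nabla_ef(y)=f(y+e)-f(y)$. The potential kernel
\[
\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}
\frac{1-\cos(p\cdot y)}{2\sum_j\cos k_j\,(1-\cos p_j)}\,dp
\]
is a nonnegative even fundamental solution of $\Delta_k$. It equals
$(2\pi\sqrt{\cos k_1\cos k_2})^{-1}\log(1+|y|)+O(1)$, and its increments are
$O((1+|y|)^{-1})$; see \cite[Section 4.4]{LaLi}. These bounds are uniform,
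since the weights lie in a compact subset of $(0,1]$. Let $G$ be this kernel,
changed to zero on $\{|y|\le1\}$. Then
\begin{equation}\label{eq:G}
G(y)=\frac2\gamma\,\frac{\log(1+|y|)}{\log\ell}+O(1),\qquad
|\nabla_eG(y)|\lesssim\frac1{1+|y|},
\end{equation}
and $\Delta_kG$ is bounded, is supported in $\{0<|y|\le2\}$ and has sum $1$. The
next lemma combines the familiar logarithmic mechanism of weak binding in the
plane \cite{Simon} with a product of pair factors of Jastrow type.

\begin{lemma}\label{lem:log}
We have $\beta_2(k)\ge\ell^{-2+o(1)}$. For each fixed $\lambda>0$,
\begin{equation}\label{eq:stable}
D^k\ge\lambda V-\ell^{-2/\lambda+o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. In this proof constants may depend on $\delta$ and
$\lambda$.

For two particles take $u=(1-G/G_0)_+$ as a function of $x_1-x_2$, where
$G_0=2(1+\delta)/\gamma$. Then $\int Vu^2=\gamma$ and
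$\|u\|^2\lesssim\ell^{2+2\delta}$. Since
$|\nabla_eu|^2\le-G_0^{-1}\nabla_eu\,\nabla_eG$, summation by parts gives
\[
D^k(u)\le\frac2{G_0}\sum_yu\,\Delta_kG=\frac{\gamma+o(\gamma)}{1+\delta}.
\]
As $\delta$ is arbitrary, the first claim follows from \eqref{eq:real}.

For \eqref{eq:stable} we first compare short range potentials. Let $q$ be
supported in $\{0<|y|\le2\}$ with $|q|\lesssim\gamma$. On that set,
$|h_P(y)^2-h_P(e_1)^2|\le\epsilon h_P(e_1)^2+C\epsilon^{-1}D_P(u)$ for
$0<\epsilon<1$. We take $\epsilon=(\gamma n)^{1/2}$ and use
$\sum_PD_P\lesssim nD$ to get
\begin{equation}\label{eq:replace}
\int\sum_Pq(y_P)|u|^2=\Big(\sum_yq(y)+o(\gamma)\Big)\sum_Ph_P(e_1)^2+o(1)D(u).
\end{equation}

Choose a smooth $\Phi$ on $[0,\infty)$ that equals $(1-\delta)\log(1-t)$ for
$t\le1-\delta$ and is constant for $t\ge1$. Put
\[
\mu=\frac{\lambda\gamma}{2(1-\delta)^2},\qquad \omega=\Phi(\mu G),\qquad
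W=\sum_P\omega(y_P).
\]
For real $b$ we have
$|u'-u|^2\ge b(|u'|^2-|u|^2)-\frac12b^2(|u|^2+|u'|^2)$. Apply this with
$u'=u\circ\tau$ and $b=W\circ\tau-W$, and sum with the weights of $D^k$. Each
particle is moved in each direction by $\nu$ transpositions, and $\omega$ is
even and constant on $\{|y|\le1\}$. So the linear term is exactly
$-2\int\sum_P\Delta_k\omega(y_P)|u|^2$. Exchanges leave $W$ unchanged. Expanding
the square for jumps, we obtain
\[
D^k(u)\ge\int\sum_P\Omega(y_P)|u|^2
-C\mu^2\sum_{|P\cap Q|=1}\int\frac{|u|^2}{r_Pr_Q},
\]
where $\Omega=-2\Delta_k\omega-\sum_ec_e(\nabla_e\omega)^2$. By
\eqref{eq:Hardy}, the last term is $O(\gamma^2n^2)D(u)=o(1)D(u)$.

Taylor's formula, with the derivatives of $\Phi$ evaluated at $\mu G$, gives
\[
\Omega=-2\mu\Phi'\,\Delta_kG
-\mu^2\big(\Phi''+\Phi'^2+O(\mu)\big)\sum_ec_e(\nabla_eG)^2 .
\]
The first term is a potential as in \eqref{eq:replace}, with sum
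$\lambda\gamma/(1-\delta)+o(\gamma)$. The second is nonnegative where
$\mu G\le1-\delta$, because there $\Phi''+\Phi'^2\le-\delta(1-\delta)$.
Elsewhere $|y|\gtrsim\ell^{(1-\delta)^3/\lambda}$ by \eqref{eq:G}, and the
second term is at least $-\ell^{-2(1-\delta)^3/\lambda}$. Applying
\eqref{eq:replace} also to $V$, we find
$D^k\ge\lambda V-n^2\ell^{-2(1-\delta)^3/\lambda}$ for small $\gamma$.
\end{proof}

We now show that the polygons of an approximate eigenfunction have very small
total area.

\begin{lemma}\label{lem:current}
Let $L\ge C$ and $\lambda>0$ be such that $T\ge2\lambda V-L^{-3}$. If $\|u\|=1$
and $\|(T-\lambda V+\beta)u\|\le\eta$ for some $\beta\ge0$, then
\[
|J_j(u)|\lesssim n^CL^{-\kappa}\,\DD,\qquad\text{where }\DD=D(u)+L^2\eta .
\]
\end{lemma}

\begin{proof}
Put $A=T-\lambda V$. The hypothesis says that
\begin{equation}\label{eq:coercive}
T\le2A+L^{-3}.
\end{equation}

\emph{Step 1: two close pairs.} We use a weight as in \cite{Agmon}. For
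$P\ne Q$ and $0<\alpha\le\frac12$, let
\[
\sigma=r_P+r_Q,\qquad\chi=((L/\sigma)^\alpha-1)_+,\qquad
Y=\int\sigma^{-2}\chi^2|u|^2.
\]
At most four particles affect $\sigma$, so
$\Gamma(\chi)\lesssim\alpha^2(1+\chi)^2\sigma^{-2}$. Also
$\|\chi u\|^2\le L^2Y$ and $\Re\langle\chi^2u,Au\rangle\le L\eta$. By
\eqref{eq:Hardy}, \eqref{eq:DT}, \eqref{eq:coercive} and \eqref{eq:IMS},
\[
Y\lesssim T(\chi u)\lesssim(\alpha^2+L^{-1})Y+\DD .
\]
Fix $\alpha$ so small that the first term can be absorbed for large $L$. Using
\eqref{eq:Hardy} once more, we get
$\int(L/\sigma)^{2\alpha}\sigma^{-2}|u|^2\lesssim\DD$. With $R=L^{\alpha/4}$
this gives
\begin{equation}\label{eq:two}
\int_{\{r_P+r_Q\le10R^2\}}|u|^2\lesssim R^{-2}\DD .
\end{equation}

\emph{Step 2: an isolated particle.} Let $\delta_i$ be the distance from $x_i$
to the nearest other particle. Where $\delta_i>1$, let $\partial_iu$ be the
increment of $u$ under $x_i\mapsto x_i+e_j$, and put $\partial_iu=0$ elsewhere.
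Then $\|\partial_iu\|^2\le D(u)$. For $\varrho\in\{R,R^2\}$ set
\[
\phi_i^\varrho=\chi\,\partial_iu,\qquad
\chi=\min\{1,(\delta_i/\varrho-1)_+\}.
\]
On the support of $\chi$ we have $A\partial_iu=\partial_iAu$. Hence
$\Re\langle\chi^2\partial_iu,A\partial_iu\rangle\lesssim\eta$. Since
$\Gamma(\chi)\lesssim n\varrho^{-2}$, formulas \eqref{eq:IMS},
\eqref{eq:coercive} and \eqref{eq:DT} give
\begin{equation}\label{eq:one}
D(\phi_i^\varrho)\lesssim n^2\varrho^{-2}\DD .
\end{equation}

\emph{Step 3: cancellation.} Average \eqref{eq:area} over a rule and the rule
with all orderings reversed. Let $d^i$ be the side of the polygon produced by
particle $i$. We take $L^2$ norms with respect to the starting point $z$,
averaged over $s$ and the two rules. Thus $\|d^i\|^2\le D(u)$. Call a quantity
\emph{small} if its norm is $\lesssim n^CR^{-1}(\DD\log L)^{1/2}$. All terms of
\eqref{eq:area} with a small factor obey the asserted bound. Since
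$z\mapsto z^t$ is injective, evaluating a function at a vertex of the path
increases its norm by at most a factor $\sqrt{n+1}$. Distances between particles
change by at most $1$ along a path. We divide the starting points into three
sets.

Let $\ZZ_1$ be the set where two different pairs have distance at most $3R^2$.
On $\ZZ_1$ all $u_t$ are small by \eqref{eq:two}, and so are all $d^i$.

Let $\ZZ_2$ be the set of the remaining points where some pair $P$ has distance
at most $3R$. For $i\notin P$, the side $d^i$ is the value of $\phi_i^{R^2}$ at
a vertex with $r_P\le4R$. It is small by \eqref{eq:contact} and \eqref{eq:one}.
Because the polygon closes, the sum of the two sides $d,d'$ that belong to $P$
is small as well. Their term in \eqref{eq:area} is
$\pm\Im(\overline d\,(d+d'))$, so every term has a small factor.

On the rest, $\ZZ_3$, all distances exceed $3R$, and $d^i$ is the value of
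$\phi_i^R$ at a vertex. Sum the increments of $\phi_i^R$ along the path. By Lemma
\ref{lem:polygon} and \eqref{eq:one}, the difference $d^i-\phi_i^R(z)$ is small.
So we may replace $d^i$ by $\phi_i^R(z)$, which does not depend on the rule. By
\eqref{eq:row2} and \eqref{eq:one}, points with an aligned pair then contribute
$\lesssim n^CR^{-1}\DD$. At all other points each line carries at most one
particle. There the two rules order the particles in opposite ways, and their
contributions cancel.
\end{proof}

\begin{corollary}\label{cor:real}
We have $\beta_n(k)\le\ell^{-2+o(1)}$. There is a symmetric function $f\ge0$
such that
\[
\|f\|=1,\qquad D(f)\le\ell^{-2+o(1)},\qquad
\EE(f)\le-\beta_n(k)+\ell^{-2-\kappa}.
\]
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:current} twice. First take $\lambda=2$ and
$L=\gamma^{-M}$, with $M$ so large that $n^CL^{-\kappa}\to0$. The hypothesis
holds by Lemma \ref{lem:rough}. If the bottom $-\beta$ of the spectrum of $T-2V$
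is negative, its approximate eigenfunctions satisfy
\[
-\beta+CL^2\eta\ge(1-o(1))D^k(u)-2\int V|u|^2 .
\]
Letting $\eta\to0$ and using \eqref{eq:stable}, we obtain $T\ge2V-\ell^{-3/4}$.

We may therefore take $\lambda=1$ and $L=\ell^{1/4}$. By \eqref{eq:frame} there
is a normalized symmetric $u$ with $\|(T-V+\beta_n)u\|\le\ell^{-4}$. The lemma
gives
\[
\EE(u)\le-\beta_n+\ell^{-\kappa}D(u)+\ell^{-3}.
\]
On the other hand, \eqref{eq:stable} gives
$(1-1/\lambda)D^k(u)\le\EE(u)+\ell^{-2/\lambda+o(1)}$ for every fixed
$\lambda>1$. Hence $\beta_n+D(u)\le\ell^{-2+o(1)}$, and $f=|u|$ has the required
properties.
\end{proof}

By \eqref{eq:contact} with $L=\ell$, this function also satisfies
\begin{equation}\label{eq:fcontact}
\sum_P\int_{\{|y_P|\le1\}}f^2\le\ell^{-2+o(1)} .
\end{equation}

\section{Binding inequalities and existence}
To compare different particle numbers, we adjoin a conditionally independent
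copy of one particle. This device is familiar from entropy inequalities
\cite{ZY}.

\begin{lemma}\label{lem:convex}
We have $\beta_{n+1}(k)+\beta_{n-1}(k)\ge2\beta_n(k)-\ell^{-2-\kappa}$.
\end{lemma}

\begin{proof}
Take $f$ from Corollary \ref{cor:real}. For $z\in X_{n-1}$ and points
$\zeta,\zeta'$ not in $z$, put
\[
f_-(z)^2=\frac1\nu\sum_\zeta f(z,\zeta)^2,\qquad
f_+(z,\zeta,\zeta')=\frac{f(z,\zeta)f(z,\zeta')}{f_-(z)},
\]
with $0/0=0$. We regard $f_+$ as a function on $X_{n+1}$. Its excluded diagonal
defines the function $f_0(z,\zeta)=\nu^{-1/2}f_+(z,\zeta,\zeta)$ on $X_n$. Then
$\|f_-\|=1$ and $\|f_+\|^2+\|f_0\|^2=1$.

Fix $z$ and $\tau$. Put $b=f_-(z)$ and $b'=f_-(\tau z)$, and write
$\nu^{-1}\sum_\zeta f(z,\zeta)f(\tau z,\tau\zeta)=bb't$. Sum the squared
increments under $\tau$ over $\zeta$ and $\zeta'$, with weight $1/\nu$ for each
variable and with the diagonal included. For $f_-$, $f$ and $f_+$ the results
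are $b^2+b'^2-2bb't^r$ with $r=0,1,2$, respectively. Since $1+t^2\ge2t$,
\[
D^k(f_+)+D^k(f_0)+D^k(f_-)\le2D^k(f).
\]
Moreover $V(z,\zeta,\zeta')\ge V(z,\zeta)+V(z,\zeta')-V(z)$, and on the diagonal
the right-hand side is at most $2V(z,\zeta)$. Therefore
\[
\EE(f_+)+\EE(f_-)\le2\EE(f)-D^k(f_0)+2\int Vf_0^2
\le2\EE(f)+\ell^{-1/2}\|f_0\|^2,
\]
where the last step uses \eqref{eq:stable}.

It remains to bound $\|f_0\|^2$. Since $f_0\le f$, the points where $\zeta$
shares its position with a particle of $z$ contribute at most $\ell^{-2+o(1)}$,
by \eqref{eq:fcontact}. For fixed $z$, let $h$ be the function on $\Z^2$ that
equals $f(z,\cdot)$ at unoccupied positions and vanishes at occupied ones. Then
$\|h\|\le f_-(z)$. By Ladyzhenskaya's inequality
$\sum h^4\lesssim\|h\|^2\|\nabla h\|^2$, the other points contribute at most
\[
C\int\|\nabla h\|^2\lesssim D(f)+\sum_P\int_{\{|y_P|\le1\}}f^2
\le\ell^{-2+o(1)} .
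\]

Finally, replace $f_+$ by the square root of the symmetrization of $f_+^2$. This
preserves the norm and the potential energy, and it does not increase $D^k$.
Since $\|f_+\|\le1$ and $\beta_{n+1}\ge0$, the claim follows from
\eqref{eq:real}.
\end{proof}

Next we show that the two clusters in \eqref{eq:Sigma} have almost the same
momentum per particle. Here $k=K/N$, and $\gamma$ and $\ell$ refer to this $k$.
The pair $(N,k)$ need not be admissible.

\begin{lemma}\label{lem:threshold}
Let $N\ge3$, $K\in[-\pi,\pi]^2\setminus\{0\}$ and $\gamma\to0$. There are
$n,m\ge1$ with $n+m=N$, and $k^*$ with $Nk^*\equiv K$, such that $(N-1,k^*)$ is
admissible, $\gamma(k^*)\to0$, $\ell(k^*)=\ell^{1+o(1)}$ and
\[
\Sigma_N(K)\ge N\eps(k^*)-\beta_n(k^*)-\beta_m(k^*)-\ell^{-2-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $K'=nk'$ and $K''=mk''$ in $[-\pi,\pi]^2$ realize \eqref{eq:Sigma}, and put
$k^*=(K'+K'')/N$. Then $|k_j^*|\ge|k_j|$, and
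\begin{equation}\label{eq:upper}
E_n(K')+E_m(K'')=\Sigma_N(K)\le N\eps(k)\le|K|^2/N .
\end{equation}
We claim that $(n,k')$, $(m,k'')$ and $(N-1,k^*)$ are admissible, and that
\begin{equation}\label{eq:close}
|k'-k^*|+|k''-k^*|+\sum_j\big(|k_j^*|-|k_j|\big)=o(|k|).
\end{equation}
It suffices to check this along a subsequence of any sequence with
$\gamma\to0$. There are two cases.

\emph{Case 1: $k\to0$.} For small $p$ with $(n,p)$ admissible, Corollary
\ref{cor:real} gives $\beta_n(p)\le e^{-c/|p|^2}$. Corollary \ref{cor:scale},
with a small fixed $\lambda=\lambda_j$, then shows that
$E_n(np)\gtrsim n|p|^2$ whenever $n|p|_\infty\le\pi$. By \eqref{eq:upper},
$|k'|^2+|k''|^2\lesssim|k|$.

Obtain $p'$ from $k'$ by reducing the modulus of each component to $\pi/(n+a)$
if it is larger. Obtain $p''$ from $k''$ in the same way, with $m$ in place of
$n$. Suppose that a reduction occurs, and let $n_0$ be the least size of a
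cluster affected. Then $n_0\to\infty$ and $n_0^{-2}\gtrsim|k|^2$. By Corollary
\ref{cor:scale} and \eqref{eq:upper}, the reduction raises the energy of each
cluster by at most $10a\pi^2/n_0^2$. Also
$\beta_n(p')+\beta_m(p'')\le e^{-c/|k|}$. Hence
\begin{equation}\label{eq:cut}
n\eps(p')+m\eps(p'')-N\eps(k)\le(20a+o(1))\,\pi^2/n_0^2 .
\end{equation}
A coordinate without reduction contributes a nonnegative amount to the left, by
convexity. A coordinate in which a cluster of size $r\le N-1$ is affected
contributes at least
\[
2r\Big(1-\cos\frac\pi{r+a}\Big)-\frac{\pi^2}N\ge(1-2a-o(1))\,\frac{\pi^2}{r^2}.
\]
This contradicts \eqref{eq:cut}. So $(n,k')$ and $(m,k'')$ are admissible.

Uniform convexity of $\eps$ near zero and \eqref{eq:upper} now give
\[
|k'-k^*|^2+|k''-k^*|^2+\sum_j\big(|k_j^*|^2-|k_j|^2\big)
\lesssim\beta_n(k')+\beta_m(k'')\le e^{-c/|k|}.
\]
This proves \eqref{eq:close}. It also shows that $(N-1,k^*)$ is admissible,
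because $\pi/(N-1+a)-\pi/N\gtrsim|k|^2$.

\emph{Case 2: $N$ and $n$ are fixed, $S\to\infty$, and $K,K',K''$ converge, with
$\lim K\ne0$.} Since $T\ge0$ and $\sup V\to0$, the limits satisfy
$n\eps(k')+m\eps(k'')\le N\eps(k)$. Fix $j$, and let $p_1,\dots,p_N$ consist of
$n$ copies of $k_j'$ and $m$ copies of $k_j''$. Apply \eqref{eq:ring} to the
$N$-periodic sequence $u_t=\exp(\ii(p_1+\dots+p_t-tk_j))$. It gives
\[
\sum_t(1-\cos p_t)\ge N(1-\cos k_j).
\]
So equality holds for both $j$. This allows only the constant Fourier mode and,
if $|K_j|=\pi$, one adjacent mode. As $|u_t|=1$ and $N\ge3$, only one mode is
present. Hence $k_j'=k_j''=\pm k_j$ in the limit, and the claim follows.

By \eqref{eq:close}, the values of $\gamma$ at $k',k'',k^*$ tend to zero, and
the associated lengths are all $\ell^{1+o(1)}$. Since
$\Sigma_N(K)\le N\eps(k^*)$, convexity and Corollary \ref{cor:real} yield
\[
|k'-k^*|^2+|k''-k^*|^2\lesssim\beta_n(k')+\beta_m(k'')\le\ell^{-2+o(1)} .
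\]
If $n\ge2$, take the function $f$ of Corollary \ref{cor:real} at $k'$ and use it
in \eqref{eq:real} at $k^*$. By \eqref{eq:fcontact}, the value $\EE(f)$ changes
by at most $\ell^{-3+o(1)}$. Thus
$\beta_n(k')\le\beta_n(k^*)+\ell^{-2-\kappa}$. This is trivial for $n=1$, and
the same bound holds for the other cluster. The lemma follows from
$n\eps(k')+m\eps(k'')\ge N\eps(k^*)$.
\end{proof}

\subsection*{Proof of the theorem for small $\gamma$}
Let $N\ge3$, and note that $\gamma\le|K|^2/(SN^2)$. Take $n,m,k^*$ from Lemma
\ref{lem:threshold}. Put $s_r=\beta_r(k^*)-\beta_{r-1}(k^*)$, with $\beta_0=0$.
Then $s_1=0$, and Lemmas \ref{lem:log} and \ref{lem:convex} give
\[
s_2\ge\ell^{-2+o(1)},\qquad
s_{r+1}\ge s_r-\ell^{-2-\kappa}\quad(2\le r\le N-1).
\]
Since $E_N(K)=N\eps(k^*)-\beta_N(k^*)$ and $N=\ell^{o(1)}$, we conclude that
\[
\Sigma_N(K)-E_N(K)\ge\sum_{r=1}^m(s_{n+r}-s_r)-\ell^{-2-\kappa}
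\ge s_2-N^2\ell^{-2-\kappa}\ge\ell^{-2+o(1)} .
\]
This is \eqref{eq:gap}, and Lemma \ref{lem:HVZ} provides the eigenvalue. If
$|K|_\infty\le3$, then $(N,k)$ is admissible. In that case Corollary
\ref{cor:real} gives
$\Sigma_N(K)-E_N(K)\le\beta_N(k)\le\ell^{-2+o(1)}$.

\subsection*{Proof of the theorem for $N\le3$}
For $N=2$ we recover the result of \cite{Wortis}. Here $\Sigma_2(K)=2\eps(k)$
with $k=K/2$. Logarithmic cutoffs $u$ in $x_1-x_2$ have $D(u)\to0$ and
$\int Vu^2=\gamma>0$. Hence $\beta_2(k)>0$.

For $N=3$ choose $q$ with $\Sigma_3(K)=E_2(K-q)+\eps(q)$. By the case $N=2$,
\begin{equation}\label{eq:three}
\Sigma_3(K)\le E_2(2K/3)+\eps(K/3)<3\eps(K/3)\le\eps(K).
\end{equation}
So $q\not\equiv K$, and $E_2(K-q)$ is an isolated eigenvalue. Let $\psi$ be a
normalized eigenfunction. It decays exponentially in $x_1-x_2$ by the
Combes--Thomas argument \cite{CT}. We add a magnon by Feynman's single mode
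ansatz \cite{Feynman}. Inner products are now those of the spin system, taken
modulo translations.

Put $\hat n_x=S-S_x^3$ and $S^\mp(q)=\sum_xe^{\pm\ii q\cdot x}S_x^\mp$. The spin
commutation relations give
\[
B:=[H,S^-(q)]-\eps(q)S^-(q)=\frac1S\sum_{\langle x,y\rangle}
\big(e^{\ii q\cdot x}-e^{\ii q\cdot y}\big)
\big(\hat n_xS_y^--S_x^-\hat n_y\big).
\]
The bounded function $\Psi=S^-(q)\psi$ has momentum $K$ and satisfies
$(H-\Sigma_3(K))\Psi=B\psi$. The right-hand side decays exponentially in the
diameter of the configuration. The squared norm of $\Psi$ over diameters at most
$r$ is $O(r^2)$. Apply \eqref{eq:IMS} with logarithmic cutoffs $\chi$ in the
diameter. It follows that
$\langle\chi\Psi,(H-\Sigma_3(K))\chi\Psi\rangle\to\Re\langle\Psi,B\psi\rangle$.
We show that this limit is negative.

The function $\varphi=S^+(q)\psi$ is a one-magnon state of momentum $K-2q$. All
sums below converge absolutely, and
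\begin{align*}
\langle\Psi,B\psi\rangle
&=\langle\psi,[S^+(q),B]\psi\rangle+\langle\psi,B\varphi\rangle,\\
\langle\psi,B\varphi\rangle
&=\big(E_2(K-q)-\eps(K-2q)-\eps(q)\big)\|\varphi\|^2\le0 .
\end{align*}
Define real numbers $t_j,p_j,m_j$ by
\[
t_j-\ii p_j=\frac1S\Big\langle\psi,\sum_xS_x^+S_{x+e_j}^-\psi\Big\rangle,
\qquad m_j=\frac1S\langle\psi,C_j\psi\rangle .
\]
Since $S_x^-S_x^+\le2S\hat n_x$, we have $t_j^2+p_j^2\le16$. Also
$m_1+m_2\le1/S\le2$. The bonds parallel to $e_j$ carry the energy
$E^{(j)}=4-m_j-t_j\ge0$. Using $[S_x^+,\hat n_x]=S_x^+$ and
$[S_x^+,S_x^-]=2(S-\hat n_x)$, we compute
\begin{equation}\label{eq:sumrule}
\langle\psi,[S^+(q),B]\psi\rangle
=2\sum_j\big((1-\cos q_j)(m_j-E^{(j)})-p_j\sin q_j\big).
\end{equation}

Now transfer momentum $\delta e_j$ from the single magnon to the pair, by
multiplying $\psi$ by $e^{\ii\delta e_j\cdot(x_1+x_2)/2}$. By the choice of $q$,
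the function
\[
\delta\mapsto-t_j\cos(\delta/2)+p_j\sin(\delta/2)-2\cos(q_j-\delta)
\]
has a minimum at zero. Hence $p_j=4\sin q_j$ and $t_j+8\cos q_j\ge0$. The first
relation gives $|t_j|\le4|\cos q_j|$, so the second forces $\cos q_j\ge0$.
Therefore \eqref{eq:sumrule} is at most
\[
2\sum_j(1-\cos q_j)\big(m_j-4(1+\cos q_j)\big)\le-2\eps(q).
\]

It remains to exclude $q\equiv0$. In that case $\Sigma_3(K)=E_2(K)$ and $p_j=0$.
For two particles $J_j=0$ by \eqref{eq:area}, so $t_j-\ii p_j$ is a real
multiple of $e^{-\ii K_j/2}$. Thus $t_j=0$ whenever $K_j\ne0$. If both
components of $K$ are nonzero, then
\[
E_2(K)=8-m_1-m_2\ge6\ge3\eps(K/3).
\]
Otherwise we may assume $K_2=0$. Apply $\sup|h|^2\le\|h\|\|\nabla h\|$ on the
two vertical lines through the relative positions $\pm e_1$. This gives
$m_1\le2(E^{(2)}/2)^{1/2}\le E^{(2)}+\frac12$, and so
\[
E_2(K)=4-m_1+E^{(2)}\ge\tfrac72>3\eps(K/3).
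\]
Both alternatives contradict \eqref{eq:three}. Hence $\eps(q)>0$, and
$E_3(K)<\Sigma_3(K)$. \qed

\end{document}
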